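# Global Stability, Uniqueness of Limit Cycle and Hopf Cyclicity in a Prey-Predator System with Habitat Complexity and Fear Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Rosenzweig–MacArthur model with habitat complexity and a cost of fear. Suppose that the maximal net growth rate of the predator is at most six times the crowding mortality of the prey at equilibrium. We prove that, for every level of fear, either the coexistence equilibrium is globally stable or a unique hyperbolic limit cycle attracts all other positive solutions. The constant six is optimal. We also find the exact condition for global stability on all time scales of the predator. Next we show that self-diffusion never causes Turing instability in this model. Finally we prove that the maximal number of cycles born in a Hopf bifurcation is exactly two without natural prey mortality and exactly three with it.

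## 1 Introduction

Predators affect their prey through fear as well as through killing, and perceived risk alone can reduce reproduction substantially [1]. A structurally complex habitat weakens both effects and also reduces the resources of the prey. It is natural to ask whether such a community settles at an equilibrium or on a cycle, and whether the outcome depends on its initial state.

Without fear the answer is classical. In the Rosenzweig–MacArthur model a locally stable equilibrium is globally stable [2], and an unstable one is surrounded by a unique limit cycle [3, 4]. Wang, Zanette and Zou [5] introduced the cost of fear and found that the Hopf bifurcation can become subcritical, so this dichotomy can fail. Zhao, Zhang and Zou [6] used resultant elimination to bound the multiplicity of the weak focus of a fear-effect system by four, and gave conditions for up to three small cycles. Steady states of the diffusive problem are studied in [7].

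Jana, Batabyal and Lakshmanan [8] added habitat complexity. Their Theorem 2.3 gives global stability when the model is already stable without fear and $\theta<h(r+d)$. The proof of their Theorem 2.4 asserts that the limit cycle is unique, but the Poincaré–Bendixson argument used there gives only existence. Their Theorem 3.1 asserts Turing instability.

We restore the classical dichotomy under an optimal condition that does not involve the level of fear. This gives global stability in a range where the equilibrium is stable only because of fear, and to our knowledge it is the first uniqueness theorem for the cycle of this model. We also remove the restriction $\theta<h(r+d)$, show that multiplicity four does not occur, and correct the Turing statement.

Our method compares the two halves of a periodic orbit with orbits of one linear system. Comparing the two sides of a Liénard system is classical [9]. The integral $H$ of Section 2.1 is the one that describes half-maps of linear systems [10], and half-orbits are compared with model families in [11]; see also [12]. None of the results of [9–12] is used in the proofs.

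### 1.1 Model construction

Let $x$ and $y$ be the prey and predator densities, and let $c_1,c_2\in[0,1)$ measure habitat complexity. We make the following assumptions.

- Complexity reduces the carrying capacity $k$ by the factor $1-c_1$.
- It reduces the attack rate $\alpha$ and the level of fear $K$ by the factor $1-c_2$.
- It reduces the diffusion rates $D_1,D_2$ by the corresponding factors.
- The prey has a natural death rate $d_0\ge0$.

The model is
$$
\begin{aligned}
x_t&=\frac{rx}{1+(1-c_2)Ky}-d_0x-\frac{rx^2}{(1-c_1)k}-\frac{\alpha(1-c_2)xy}{1+\alpha(1-c_2)hx}+(1-c_1)D_1\nabla^2x,\\
y_t&=\frac{\theta\alpha(1-c_2)xy}{1+\alpha(1-c_2)hx}-dy+(1-c_2)D_2\nabla^2y .
\end{aligned}\tag{1}
$$
Here $r$ is the birth rate, $h$ the handling time, $\theta$ the conversion efficiency and $d$ the predator death rate. All parameters except $c_1,c_2,d_0$ are positive. The case $d_0=0$ is the model of [8]. The case $c_1=c_2=0$ without diffusion is the Holling type II model of [5].

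Section 2 treats the global dynamics of the non-spatial model and Section 3 treats Turing instability. Section 4 contains the weakly nonlinear analysis at the Hopf threshold, and Section 5 concludes.

## 2 Stability of the coexistence equilibrium of the non-spatial model

In this section the diffusion terms are omitted. Put
$$
\mu=\frac\theta h-d,\qquad x^*=\frac{d}{\alpha(1-c_2)(\theta-hd)},\qquad x_1=\Big(1-\frac{d_0}r\Big)(1-c_1)k,\qquad c=\frac{rx^*}{(1-c_1)k\,\mu}.
$$
Thus $c$ is the crowding mortality of the prey at equilibrium divided by the maximal net growth rate of the predator. A coexistence equilibrium $E^*$ exists exactly when $\mu>0$ and $x^*<x_1$. We assume this throughout.

Set
$$
\lambda=\frac d\mu,\quad p=\frac{\alpha}{K\mu},\quad \rho=\frac r\mu,\quad\delta=\frac{d_0}\mu,\quad f(v)=\frac{\rho}{1+v}-\delta,
$$
and use the variables $q=x/x^*-1$, $v=(1-c_2)Ky$ and $z=\ln v$. Multiplying the vector field by $(1+\alpha(1-c_2)hx)/d$ gives
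$$
\dot z=q,\qquad \dot q=(1+q)\Phi,\qquad \Phi=-g(z)+F(z)q-cq^2,\tag{2}
$$
where
$$
g=\frac{pv-(1+\lambda)(f-c)}{\lambda},\qquad F=f-c\Big(2+\frac1\lambda\Big).
$$
Primes denote $d/dz$. We have $g'>0>F'$, and $g$ has one zero $z^*=\ln v^*$. The linearization at $E^*=(z^*,0)$ has positive determinant and trace $T=F(z^*)$.

Define
$$
P=\frac p\lambda,\quad \ell=\frac{\lambda}{1+\lambda},\quad\gamma=1+\frac{\rho}{p(1+v^*)},\quad \eta=\frac{\lambda(\gamma-1)}2,\quad A=\gamma+\eta,\quad B=\gamma+2\eta,
$$
$$
m=\frac{2\eta}{v+B}\in(0,1),\qquad j=2-m=\frac{2(v+A)}{v+B},\qquad M=\frac{j'}j=\frac{\eta v}{(v+A)(v+B)},
$$
and write $M^*=M(z^*)$. Then
$$
g=\frac{P(v-v^*)(v+B)}{1+v},\qquad F=T-mg .
$$
Since $f(v^*)=c+P\ell v^*$ and $f(v^*)+\delta=2\eta P=P\ell(B-1)$, we get
$$
c+\delta=P\ell(B-1-v^*),\qquad T=P\ell v^*-\frac c\ell=P\big((1+\ell)v^*-(B-1)\big)+\frac\delta\ell .\tag{3}
$$
We also note the elementary inequality
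$$
B-1\le(1+\ell)(A-1).\tag{4}
$$
Any $v^*,\lambda,P,c>0$ and $\gamma>1$ for which (3) gives $\delta\ge0$ come from some parameters of (1).

Finally put $w=q/(1+q)<1$ and divide the field by $1+q$. This gives
$$
\dot z=w,\qquad \dot w=-g+\varphi w-\psi w^2,\qquad \varphi=2g+F=T+jg,\quad\psi=g+F+c .\tag{5}
$$
Since $\lambda\varphi=2pv-(2+\lambda)f+\text{const}$, we have $\varphi'>0$.

**Lemma 2.1.** *The $\omega$-limit set of every positive solution is $E^*$ or a periodic orbit.*

*Proof.* We have $\frac{d}{dt}(\theta x+y)\le C-d(\theta x+y)$, so solutions are bounded. The points $(0,0)$ and $(x_1,0)$ are saddles whose stable manifolds lie on the axes. If an $\omega$-limit set met the axes, the Butler–McGehee lemma [13] would force it to contain an unbounded orbit. The point $E^*$ has positive determinant and hence no homoclinic orbit. The Poincaré–Bendixson theorem finishes the proof. ∎

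**Theorem 2.2.** *Let*

**H₁:** $\alpha h(1-c_2)x_1\le\dfrac{\theta+hd}{\theta-hd}$;

**H₂:** $c\ge\dfrac16$, *that is,* $\dfrac\theta h-d\le\dfrac{6rx^*}{(1-c_1)k}$;

**H₃:** $d_0=0$, $T\ge0$ *and* $c\ge M^*$.

*Then the following hold.*

*(i) Assume* **H₂** *or* **H₃**. *If $T\le0$, then $E^*$ is globally asymptotically stable. If $T>0$, there is exactly one periodic orbit. It is hyperbolic and attracts every positive solution other than $E^*$.*

*(ii) The constant $6$ in* **H₂** *cannot be increased, even when $d_0=0$. If $d_0=0$ and $T=0$, then $E^*$ is globally asymptotically stable if and only if $c\ge M^*$.*

*(iii) If* **H₁** *holds, then $E^*$ is globally asymptotically stable. Suppose that* **H₁** *fails, and replace $(\theta,d)$ by $(\theta/\varepsilon,d/\varepsilon)$, which changes neither $E^*$ nor the sign of $T$. Then, whatever the value of $K$, there is a periodic orbit for all small $\varepsilon>0$, and there are at least two if $T<0$.*

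*Proof.* Part (i) is proved in Sections 2.1–2.3 and part (ii) in Section 4.

(iii) Condition **H₁** says that $F(-\infty)\le0$, so $F<0$ everywhere. As in [2], we use a power of the predator density in a Dulac function. The field (2) multiplied by $e^{2cz}/(1+q)$ has divergence
$$
e^{2cz}\Big(F-\frac{2cq^2}{1+q}\Big)<0 .
$$
There is no periodic orbit, and Lemma 2.1 applies.

Now let $F(-\infty)>0$. The substitution multiplies $g,F,c$ by $\varepsilon$. Put $q=\sqrt\varepsilon\,\hat q$ and rescale time. On compact sets,
$$
\dot z=\hat q,\qquad \dot{\hat q}=-g+\sqrt\varepsilon\,(F-g)\hat q+O(\varepsilon).
$$
Let $G=\int_{z^*}^zg$. During one turn near the level $\hat q^2/2+G=L$, this energy changes by
$$
2\sqrt\varepsilon\int_{\{G<L\}}F\sqrt{2(L-G)}\,dz+O(\varepsilon),
$$
since the term with $g$ integrates to zero.

The function $G$ grows linearly at $-\infty$ and exponentially at $+\infty$, and $F$ is bounded. So for large $L$ the integral is at least $C^{-1}L^{3/2}-CL^{1/2}\ln L>0$. Fix such an $L$. For small $\varepsilon$ some orbit then spirals outward, and by Lemma 2.1 it tends to a periodic orbit. If $T<0$, its $\alpha$-limit set cannot be the sink $E^*$, so it is a second periodic orbit. ∎

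### 2.1 Comparison of a periodic orbit with a linear system

Fix $\kappa\in[0,1)$ and put
$$
\chi=\frac{1-\kappa}4,\qquad Q(s)=1-s+\chi s^2,\qquad H(s)=\int_0^s\frac{s'\,ds'}{Q(s')}\quad(s<s_0).
$$
Here $s_0=2/(1+\sqrt\kappa)\in(1,2]$ is the smallest root of $Q$.

A periodic orbit of (5) crosses $w=0$ at two points $z_-<z^*<z_+$. It consists of two graphs $w_2(z)<0<w_1(z)<1$, which satisfy
$$
w_i'=\varphi-\frac g{w_i}-\psi w_i .
$$
Put $b=1/w_1+1/w_2$.

**Lemma 2.3.** *The function $\varphi$ vanishes at one point $z_1\in(z_-,z_+)$. Moreover $b>0$ on $(z_-,z_+)$, and $b<\varphi/g$ near both endpoints.*

*Proof.* Let $\mathcal E=\exp\int_{z^*}^z\psi$. The field (5) multiplied by $\mathcal E^2$ has divergence $\mathcal E^2\varphi$, so $\varphi$ changes sign inside the orbit. Hence $\varphi/g>0$ at $z_\pm$.

Near either endpoint,
$$
z=z_\pm-\frac{w^2}{2g}-\frac{\varphi w^3}{3g^2}+O(w^4),
$$
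with $g,\varphi$ evaluated at $z_\pm$. Equating the values of $z$ at $w_1$ and $w_2$ gives $b\to2\varphi/(3g)$.

So $\Sigma=w_1+w_2$ is negative near both endpoints. It satisfies
$$
\Sigma'=2\varphi-\Big(\psi+\frac g{w_1w_2}\Big)\Sigma .
$$
After multiplication by a positive integrating factor, $\Sigma$ decreases on $(z_-,z_1]$ and increases on $[z_1,z_+)$. Thus $\Sigma<0$ throughout, which means $b>0$. ∎

For $0<\tilde\sigma<s_0/w_1$ put $s_i=\tilde\sigma w_i$, and write $[\Psi]=\Psi(s_1)-\Psi(s_2)$ for any function $\Psi$. We have $\tilde\sigma\,\partial_{\tilde\sigma}[H]=[s^2/Q]$. Since $Q/s^2=s^{-2}-s^{-1}+\chi$,
$$
[s^2/Q]\ \text{ has the sign of }\ \tilde\sigma-b .\tag{6}
$$
Also $[H]\to0$ as $\tilde\sigma\to0$, and $[H]\to+\infty$ as $\tilde\sigma\to s_0/w_1$. Therefore $[H]$ has a unique zero $\sigma=\sigma(z)$, with
$$
b<\sigma<\frac2{w_1},\qquad [H]\ \text{ has the sign of }\ \tilde\sigma-\sigma .\tag{7}
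$$
The zero is simple, so $\sigma$ is smooth on $(z_-,z_+)$. By scaling, $\sigma/b=\vartheta(\tau)>1$ is a smooth function of $\tau=\ln(-w_2/w_1)>0$ alone.

Now let $\tilde\sigma$ depend smoothly on $z$. Then
$$
s_is_i'=-g\tilde\sigma^2Q(s_i)+\tilde\sigma(\varphi-g\tilde\sigma)s_i-\Big(\psi-\frac{\tilde\sigma'}{\tilde\sigma}-\chi g\tilde\sigma^2\Big)s_i^2 .
$$
Dividing by $Q(s_i)$ and subtracting the two equations gives
$$
[H]'=\tilde\sigma(\varphi-g\tilde\sigma)[s/Q]-\Big(\psi-\frac{\tilde\sigma'}{\tilde\sigma}-\chi g\tilde\sigma^2\Big)[s^2/Q].\tag{8}
$$
The choice $\tilde\sigma=\sigma$ yields
$$
\frac{\sigma'}\sigma=\psi-\chi g\sigma^2-\sigma\Lambda U,\qquad U=\varphi-g\sigma,\qquad\Lambda=\frac{[s/Q]}{[s^2/Q]} .\tag{9}
$$
Here $[s/Q]>s_1/Q(s_1)$ and $0<[s^2/Q]<s_1^2/Q(s_1)$. Consequently
$$
\sigma\Lambda>1/w_1>1 .\tag{10}
$$

**Lemma 2.4.** *If $U>0$ on $(z_-,z_+)$, the periodic orbit is hyperbolic and attracting.*

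*Proof.* Let $n=1/w_1-1/w_2>0$. The divergence of (5) is $\varphi-2\psi w$, and $\oint\psi\,dz=0$. So the integral of the divergence over a period is $I=\int_{z_-}^{z_+}n\varphi\,dz$.

From $\tau'=-n(\varphi-gb)$ and $\sigma=\vartheta b$ we obtain
$$
n\varphi+\frac{\vartheta(\tau)}{\vartheta(\tau)-1}\,\tau'=-\frac{nU}{\vartheta(\tau)-1}<0 .
$$
The function $\tau$ is positive and tends to $0$ at both endpoints. Integrate between the first and last points at which $\tau$ takes a given small value. The second term contributes zero. Letting that value tend to $0$ gives $I<0$. ∎

### 2.2 Non-existence and uniqueness of limit cycle

With $T_+=\max(T,0)$, define
$$
\mathcal D=c-M+\tfrac14mT_++\tfrac14g\,(\kappa j^2-m^2).
$$

**Theorem 2.5.** *Suppose that $\mathcal D\ge0$ on $\mathbb R$ and $\mathcal D\not\equiv0$ for some $\kappa\in[0,1)$. Then the conclusions of Theorem 2.2(i) hold.*

*Proof.* **Case $T\le0$.** Suppose that there is a periodic orbit. Since $1-m-j^2/4=-m^2/4$, we have $\psi-M-\chi gj^2=\mathcal D+T$. So (8) with $\tilde\sigma=j$ reads
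$$
[H]'=jT[s/Q]-(\mathcal D+T)[s^2/Q].
$$
This is negative near both endpoints. If $T<0$, the first term dominates, because it has order $w_1-w_2$ while the second is $O((w_1-w_2)^2)$. If $T=0$, then $j=\varphi/g>b$ near the endpoints, so (6) applies, and the analytic function $\mathcal D$ has only isolated zeros.

Since $[H]\to0$ at the endpoints, (7) gives $\sigma>j$ near $z_-$ and $\sigma<j$ near $z_+$. On the other hand, (9) gives
$$
\Big(\ln\frac\sigma j\Big)'=\mathcal D+T(1-\sigma\Lambda)+(\sigma-j)\,g\,\big(\sigma\Lambda-\chi(\sigma+j)\big).
$$
The first two terms are nonnegative by (10). The last is a continuous multiple of $\ln(\sigma/j)$. Hence $\sigma>j$ persists as $z$ increases, which is a contradiction.

By Lemma 2.1, $E^*$ attracts all positive solutions. It is a sink or a focus, so it is also stable.

**Case $T>0$.** Take any periodic orbit. We show that $U>0$ on it. Note that $z_1<z^*$, and let $z_2>z^*$ be the unique solution of $F=2\sqrt{cg}$.

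*Step 1: $z_+\ge z_2$, and $U>0$ on $[z_1,z_2)$.* On $[z_1,z^*]$ we have $\varphi\ge0\ge g$, and the two do not vanish together. So $U>0$ there.

Put $m^*=m(z^*)$. Along solutions of (2),
$$
\frac d{dt}\left(\int_{z^*}^zg+\int_0^q\frac{s\,ds}{(1+s)(1+m^*s)}\right)=\frac{q^2\,\big(T-cq+(m^*-m)g\big)}{1+m^*q}.
$$
Since $m$ decreases, $(m^*-m)g\ge0$. Periodicity therefore forces $\max q>T/c$. At the maximum $\Phi=0$, so $g(1+mq)=q(T-cq)<0$. Thus the maximum lies to the left of $z^*$.

Let $q_1(z)>0$ be the upper graph. At any zero of $\Phi$ on this graph, the derivative of $\Phi$ along the graph is $-g'+F'q_1<0$. Hence $\Phi<0$ to the right of the maximum. At $z^*$ this gives $q_1>T/c$.

On $[z^*,z_2)$ the curve $q=F/(2c)$ has $\Phi=F^2/(4c)-g>0$, so the upper graph cannot meet it. Consequently $z_+\ge z_2$, and $q_1F>F^2/(2c)>2g$ on this interval. The inequality $q_1F>2g$ is equivalent to $w_1\varphi>2g$. By (7), $g\sigma<\varphi$ on $(z^*,z_2)$.

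*Step 2: a sign condition.* Define
$$
N=g\varphi\psi+g'\varphi-g\varphi'-\chi\varphi^3 .
$$
Using $g\psi=(\varphi^2-F^2)/4+cg$, we get
$$
N=g'F-gF'+\tfrac14\varphi\,(4cg-F^2+\kappa\varphi^2).\tag{11}
$$
Now insert $g'F-gF'=Tg'-Mjg^2$, $F=T-mg$ and $\varphi=T+jg$. This gives
$$
N=g\varphi\,\mathcal D+T\Big(\frac{\varphi'}j-\frac{\varphi F}4+\frac{\kappa\varphi(\varphi+jg)}4\Big).\tag{12}
$$
For $z\le z_1$ we have $g<0$, $\varphi\le0$ and $F>0$, so (12) gives $N>0$. For $z\ge z_2$ we have $g,\varphi>0$. There (12) gives $N>0$ when $F\le0$. When $F>0$ we have $F^2\le4cg$, and (11) gives $N>0$.

*Step 3: $U>0$ everywhere.* Near the endpoints take $\tilde\sigma=\varphi/g$ in (8). Then
$$
[H]'=-\frac N{g\varphi}\,[s^2/Q]<0
$$
by Lemma 2.3, (6) and Step 2. Hence $\sigma>\varphi/g$ near $z_-$ and $\sigma<\varphi/g$ near $z_+$. Both inequalities say $U>0$.

At a zero of $U$, equation (9) gives $U'=-N/g$. A first zero in $(z_-,z_1)$ would have $U'>0$, and a last zero in $[z_2,z_+)$ would have $U'<0$. Both are impossible. Together with Step 1, this proves $U>0$.

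By Lemma 2.4 every periodic orbit is hyperbolic and attracting. If there were two, they would be nested around $E^*$. A non-periodic orbit between them would then have a periodic orbit as its $\alpha$-limit set, which is impossible. Since $E^*$ is a source, Lemma 2.1 gives existence and global attraction. ∎

### 2.3 Choice of the comparison parameter

It remains to find $\kappa$ under each of the two hypotheses.

*Proof of Theorem 2.2(i) under* **H₂**. We have
$$
(v+B)\mathcal D=\Theta+\frac{P(v-v^*)\big(\kappa(v+A)^2-\eta^2\big)}{1+v},\qquad\Theta=c(v+B)-\frac{\eta v}{v+A}+\frac{\eta T_+}2 .
$$
Put $\zeta=0$ if $2\eta\le A$, and $\zeta=1/12$ otherwise. We claim that
$$
\Theta>\zeta(v^*-v)\qquad\text{for all }v>0 .\tag{13}
$$
If $2\eta\le A$, then $M<\eta/(4A)\le1/8<c$, and (13) follows.

Let $2\eta>A$. Since $A>\eta$,
$$
(3v+A+2\eta)(v+A)>3(v+\eta)^2\ge12\eta v .
$$
This rearranges to
$$
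\frac{v+B}6-\frac{\eta v}{v+A}>\frac{A-v}{12}.
$$
So it suffices to show $\eta T_+/2\ge(v^*-A)/12$. This is clear if $v^*\le A$. If $v^*>A$, then $B-1-v^*<\eta$, and (3) gives $\eta P>c\ge1/6$. Also (3) and (4) give $T>P(v^*-A)$. This proves (13).

It follows that
$$
(v+B)\mathcal D>\frac{P(v-v^*)\,\Pi(v)}{1+v},\qquad\Pi(v)=\kappa(v+A)^2-\eta^2-\frac\zeta P(1+v).
$$
Choose $\kappa>0$ so that $\Pi(v^*)=0$. By (3), $c<2\eta P$, so $\zeta/P<\eta$. The definition of $\zeta$ then gives $\zeta/P<2\eta^2/A$. Hence
$$
\kappa(v^*+A)^2=\eta^2+\frac\zeta P(1+v^*)<\Big(\eta^2+\frac\zeta P\Big)\Big(1+\frac{v^*}A\Big)^2,
$$
which says $\Pi(0)<0$. Since $\Pi$ is convex, it has the sign of $v-v^*$ for $v>0$. Thus $\mathcal D>0$. Finally $\kappa<(\eta^2+\eta)/A^2<1$, because $A>\eta+1$. Theorem 2.5 applies. ∎

For the second hypothesis, and again in Section 4, put $\tilde g=gj^2/4$, $\omega=M^*/(Pv^*)$ and
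$$
X=\frac{M-M^*}{\tilde g}+\frac{m^2}{j^2}=\frac{\eta^2}{(v+A)^2}+\omega\,\frac{(AB-vv^*)(1+v)}{(v+A)^3}.\tag{14}
$$
As a function of $\xi=(v^*+A)/(v+A)$, $X$ is a cubic polynomial. Its constant term is zero and its leading coefficient is negative.

*Proof of Theorem 2.2(i) under* **H₃**. We have
$$
\mathcal D=c-M^*+\tfrac14mT+\tilde g\,(\kappa-X).
$$
Let $X_0$ and $X_*$ be the values of $X$ at $v=0$ and $v=v^*$. We claim that $0<X_*<X_0<1$.

Granting this, the concave quadratic $(X-X_*)/(\xi-1)$ is positive at both ends of the range of $\xi$, and hence throughout. So $\kappa=X_*$ gives $\mathcal D>0$ for $v\ne v^*$, and Theorem 2.5 applies.

To prove the claim, write $b_0=B-1$, so that $\eta=\ell b_0/2$. By (3) and **H₃**,
$$
\frac{b_0}2<v^*<b_0,\qquad\omega\le\frac{\ell(b_0-v^*)}{v^*}\le\ell^2 .
$$
Moreover $A^2X_0=\eta^2+\omega B$, and
$$
(v^*+A)^2X_*=\eta^2+\omega Y,\qquad Y=\frac{(AB-v^{*2})(1+v^*)}{v^*+A}.
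$$
If $Y<0$, then $v^*>A$. In that case $\omega<\eta/v^*$ and $-Y<v^*(v^*-A)<v^*\eta$. Hence $X_*>0$ in all cases.

Next,
$$
Y<(B-v^*)(1+v^*)\le(1+b_0/2)^2=B+b_0^2/4,
$$
so $(v^*+A)^2X_*<A^2X_0+\omega b_0^2/4$. Also $A^2X_0\ge\omega(1+b_0/2)^2$ and $2v^*/A>b_0/(1+b_0)$, so $2v^*AX_0>\omega b_0^2/4$. These two bounds give $X_*<X_0$.

Finally $X_0\le\ell^2(1+b_0/2)^2/A^2<1$, because $A>1+b_0/2$. ∎

## 3 Non-existence of Turing patterns near the equilibrium

We now restore diffusion, with no-flux boundary conditions on a smooth bounded domain.

**Theorem 3.1.** *If $T\le0$, then for all $D_1,D_2>0$ every nonconstant spatial mode of the linearization of (1) at $E^*$ decays.*

*Proof.* The reaction Jacobian $J$ has $J_{22}=0$ and $\det J>0$, and $J_{11}$ has the sign of $T$. Put $\hat D_i=(1-c_i)D_i$. For an eigenvalue $\nu>0$ of $-\nabla^2$, the matrix $J-\nu\,\mathrm{diag}(\hat D_1,\hat D_2)$ has trace
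$$
J_{11}-\nu(\hat D_1+\hat D_2)<0
$$
and determinant
$$
\hat D_1\hat D_2\nu^2-\hat D_2J_{11}\nu+\det J>0 .
$$
Both eigenvalues therefore have negative real part. ∎

This obstruction is classical [14]. It shows that Theorem 3.1 of [8] is incorrect and that the Turing threshold assumed in the amplitude equations there does not exist. A stable $E^*$ first loses linear stability at the Hopf threshold $T=0$, which we analyse next.

## 4 Weakly nonlinear analysis at the Hopf threshold

We use the following standard fact [15]. Consider the analytic system $\dot s=W+\mathcal F(s)$, $\dot W=-s$, with $\mathcal F=O(s^2)$. Suppose that the first nonzero odd term of $\mathcal F$ has degree $2i+1$. Then the origin is a weak focus of order $i$, and it is stable exactly when that coefficient is negative. At most $i$ limit cycles bifurcate from it.

**Theorem 4.1.** *Let $T=0$ in the non-spatial model.*

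*(i) $E^*$ is a weak focus of order at most three. If $c\ne M^*$, the order is one, and $E^*$ is stable exactly when $c>M^*$. A focus of order three is stable.*

*(ii) If $d_0=0$, the order is at most two, and a focus of order two is stable.*

*(iii) The maximal number of limit cycles that bifurcate from $E^*$ is exactly two in the family $d_0=0$, and exactly three in the family $d_0>0$.*

*Proof.* Put
$$
S=\frac{s^2}2=\int_{z^*}^zg\mathcal E^2,\qquad\mathcal F=\int_{z^*}^z\varphi\mathcal E,\qquad W=\mathcal Ew-\mathcal F,
$$
where $s$ has the sign of $z-z^*$. After a positive change of time, (5) takes the form above. Since $T=0$,
$$
R:=\frac{d\mathcal F}{dS}=\frac j{\mathcal E}=\sum_{i\ge0}r_is^i .
$$
The odd coefficients of $\mathcal F$ are positive multiples of $r_1,r_3,r_5,\dots$. From $R'=R(M-\psi)$ and $\psi(z^*)=c$, the coefficient $r_1$ has the sign of $M^*-c$.

Suppose that $c=M^*$. Then $\psi-M=\tilde g(1-X)$ and $S'=4\tilde g/R^2$. Therefore
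$$
\frac{dR}{dS}=\frac{R^3(X-1)}4,\qquad\frac{d^2R}{dS^2}=\frac{R^5}{16}\Big(3(X-1)^2+\frac{X'}{\tilde g}\Big).
$$
So $r_3$ has the sign of $X'(z^*)$. If also $r_3=0$, then $r_5$ has the sign of $(X'/\tilde g)'(z^*)$.

Put
$$
\beta_1=\frac A{v^*+A},\qquad\beta_2=\frac{A-1}{v^*+A},\qquad\beta_3=\frac\eta{v^*+A}.
$$
By (3) and (4) we have $\omega=\ell^2$ and $v^*\le(B-1)/(1+\ell)<A$. Thus $\beta_1>1/2$. Also $\beta_2<\beta_1<1$ and $\beta_3<1$. Formula (14) becomes
$$
X/\ell^2=\tfrac14(\beta_2+\beta_3)^2\xi^2+\xi\big(\beta_1(1+\beta_3)\xi-1+\beta_1\big)(1-\beta_2\xi).
$$
The point $z^*$ corresponds to $\xi=1$, and $\xi$ decreases with $z$. Hence $r_3$ has the sign of $-\Gamma$, where
$$
\Gamma=\frac{X_\xi(1)}{\ell^2}=\tfrac12(\beta_2+\beta_3)^2+\beta_1(1+\beta_3)(2-3\beta_2)+(1-\beta_1)(2\beta_2-1).
$$
Since $\beta_1(1+\beta_3)>1-\beta_1$,
$$
\beta_2\le\tfrac23\quad\Longrightarrow\quad\Gamma>(1-\beta_1)(1-\beta_2)>0 .\tag{15}
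$$

If $d_0=0$, then $v^*=(B-1)/(1+\ell)>(A-1)/2$. So $\beta_2<2/3$ and $r_3<0$. This proves (ii).

Now suppose that $\Gamma=0$. By (15), $\beta_1>\beta_2>2/3$. The quadratic $X_\xi$ has the roots $1$ and
$$
\xi_0=\frac{1-\beta_1}{3\beta_1\beta_2(1+\beta_3)}<\frac14 .
$$
A change of variable gives
$$
\tilde g\,dz=\frac{P(v^*+A)(\xi-1)\,d\xi}{\xi^2(1-\beta_1\xi)(1-\beta_2\xi)(1+\beta_3\xi)} .
$$
Consequently $X'/\tilde g$ is a negative multiple of
$$
Z(\xi)=(\xi-\xi_0)\,\xi^2(1-\beta_1\xi)(1-\beta_2\xi)(1+\beta_3\xi).
$$
We have $Z(1)>0$ and
$$
\frac{Z_\xi(1)}{Z(1)}=\frac1{1-\xi_0}+2-\frac{\beta_1}{1-\beta_1}-\frac{\beta_2}{1-\beta_2}+\frac{\beta_3}{1+\beta_3}<\frac43+2-2-2+\frac12<0 .
$$
So $X'/\tilde g$ increases with $\xi$ at $\xi=1$, and therefore decreases with $z$. Thus $r_5<0$. This proves (i), and the upper bounds in (iii) follow.

It remains to attain these bounds. On $T=0$ we have $c=P\ell^2v^*$. So varying $P$ moves $c$ across $M^*$ without changing $M^*$, $\Gamma$ or the sign of $\delta$.

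For $d_0=0$, start at $c=M^*$, where $r_3<0$. Decrease $P$ slightly, so that $r_1>0$. Then decrease $v^*$ by a much smaller amount, keeping $\delta=0$, so that $T<0$ by (3). Each reversal of stability creates a small cycle, which gives two.

For $d_0>0$, fix $\lambda$ and take $v^*=1$. As $\gamma\to\infty$, we have $\beta_1,\beta_2\to1$ and $\beta_3\to\lambda/(2+\lambda)<1$. Hence $\Gamma<0$ for large $\gamma$. Fix such a $\gamma$ and increase $v^*$, keeping $T=0$ and $c=M^*$. At $v^*=(B-1)/(1+\ell)$, where $\delta=0$, we have $\Gamma>0$. So $\Gamma$ has a first zero, at which $\delta>0$ and $r_5<0$.

From that point make three successively smaller perturbations:

1. Decrease $v^*$, keeping $T=0$ and $c=M^*$, so that $r_3>0$.
2. Increase $P$, keeping $T=0$, so that $r_1<0$.
3. Increase $P$ at fixed $c$, so that $T>0$.

This creates three cycles. ∎

The occurrence of three small cycles in a fear-effect system is due to [6]. The new assertions are the sharp upper bounds and the stability of the most degenerate foci.

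*Proof of Theorem 2.2(ii).* Let $d_0=0$ and $T=0$. If $c\ge M^*$, part (i) of Theorem 2.2 gives global stability. If $c<M^*$, Theorem 4.1 shows that $E^*$ is unstable.

For the constant, take $\gamma=2$. Then
$$
\eta=\frac\lambda2,\qquad A=2+\frac\lambda2,\qquad B=2+\lambda,\qquad v^*=\frac{1+\lambda}{1+\ell},
$$
so $M^*\to1/6$ as $\lambda\to\infty$. Given $C>6$, choose $\lambda$ with $M^*>1/C$. The construction above gives parameters with $d_0=0$, $c>1/C$ and $T<0$ for which there are two limit cycles. ∎

## 5 Conclusions

The speed of the predator controls whether fear can create alternative outcomes. If $\theta/h-d\le6rx^*/((1-c_1)k)$, the sign of the trace determines the whole non-spatial dynamics, for every level of fear and natural mortality. For any larger constant, a stable equilibrium can coexist with two cycles.

Since
$$
c=\frac{rd}{\alpha kh\mu^2(1-c_1)(1-c_2)},
$$
increasing either kind of habitat complexity moves the system towards the regime with a single outcome. In contrast, if the fear-free equilibrium is unstable, no fixed level of fear gives global stability against sufficiently fast predators. Self-diffusion alone never destabilizes a stable equilibrium.

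The bounds of Theorem 4.1 concern cycles near $E^*$. When none of **H₁**, **H₂**, **H₃** holds, we have not determined the total number of cycles. In particular, the uniqueness asserted in [8] is proved here for $c\ge\min(M^*,1/6)$ and remains open for smaller $c$. It is false in general when $d_0>0$, since the three cycles constructed above surround an unstable equilibrium.
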